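\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,array,tabularx}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fww}{\mathbf{F}_{\omega\cdot 2}}
\newcommand{\Fw}{\mathbf{F}_{\omega}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\lelex}{\leq_{\mathrm{lex}}}
\newcommand{\ltlex}{<_{\mathrm{lex}}}
\newcommand{\gelex}{\geq_{\mathrm{lex}}}
\newcommand{\gtlex}{>_{\mathrm{lex}}}
\newcommand{\inc}[1]{#1{+}{+}}
\newcommand{\dec}[1]{#1{-}{-}}
\newcommand{\as}[1]{\kw{assert}(#1)}
\newcommand{\lp}[1]{\kw{loop}\{#1\}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title{Parameterized Reachability with One Local and Two Shared Registers is Double-Ackermann Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Reachability with One Local and Two Shared Registers}
\institute{}

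\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of parameterized reachability for concurrent register machines that generate fresh data values and have a single local register. Abdulla, Atig, Nair, Narayan Kumar and Saivasan placed this problem in $\Fww$. They proved it $\Fw$-hard when the number of shared registers is part of the input, and left the gap open.

We show that the problem is $\Fww$-complete, and that it is already so with two shared registers. The programs we construct use seven constants, and each of their instructions accesses the shared memory at most once. Two shared registers are necessary, since the problem is in {\sc Pspace} with one.
\end{abstract}

\section{Introduction}

In a \emph{parameterized system}, one program is run by any number of threads, and verification has to cover all these numbers at once. For finite-state threads that read and write a shared register, reachability is in {\sc NP}, even if there is a distinguished leader~\cite{EGM16}. Data changes the picture. A thread that can generate a fresh value owns an identifier, and identifiers let threads single one another out.

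Abdulla, Atig, Nair, Narayan Kumar and Saivasan~\cite{AANKS26} studied this setting for register machines with local and shared registers. Their \emph{parameterized fresh reachability} problem (PFReach) is undecidable with two registers of each kind, and {\sc Pspace}-complete with one shared register. With one local register, they showed that it lies in the double-Ackermann class $\Fww$ and is hard for the Ackermann class $\Fw$. They left its exact complexity open. Their lower bound spends two shared registers on each counter of a lossy counter system. When the number of shared registers is fixed, it therefore encodes only a primitive recursive problem~\cite{FFSS11}.

In this paper, we close the gap, and we do so with the least possible number of shared registers. We prove that PFReach is $\Fww$-hard with one local and \emph{two} shared registers. The proof needs no instruction that copies or compares two shared registers, and it uses a fixed set of constants. The resulting classification is as follows.

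\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|ll}
 & one local & two or more local\\ \hline
one shared & in {\sc Pspace}~\cite{AANKS26} & in {\sc Pspace}~\cite{AANKS26}\\
two or more shared & $\Fww$-complete (Theorem~\ref{thm:main}) & undecidable~\cite{AANKS26}
\end{tabular}
\end{center}

\noindent\textbf{Related Work:}
The upper bound of~\cite{AANKS26} is a reduction to coverability in $\nu$-nets~\cite{RF11}, which Lazi\'c and Schmitz proved $\Fww$-complete~\cite{LS16}. That result also gives $\Fww$-hardness for conservative elementary object systems~\cite{DMP25}. Models with resets or transfers of whole collections lie higher in the hierarchy~\cite{Rosa17,BS26}. Broadcast networks with registers are non-primitive recursive in general, but {\sc NP}-complete with one register per agent~\cite{GMW24}.

We reuse several known ideas. Our leader election is the splitter of Lamport, Moir and Anderson~\cite{Lamport87,MA95}, which is also used in~\cite{AANKS26}. Selecting a helper by writing its identifier back is taken from~\cite{AANKS26}, and resetting a counter by renaming it from~\cite{RF11,AANKS26}. Computing a large budget weakly and checking it by the inverse computation is the method of Urquhart and Schnoebelen~\cite{Urquhart99,Schnoebelen10}. Using names to obtain Ackermannian many counters, and iterating this, is the idea behind the lower bound of~\cite{LS16}. The new ingredients are a storage model that two shared registers can implement, and a hardness proof that tolerates its errors.

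\section{Notation and Model}

We write $[a,b]$ for $\{a,\dots,b\}$ and $\vec e_i$ for the unit vector of coordinate $i$. On vectors, $\leq$ is the componentwise order and $\lelex$ is the lexicographic order, with the leftmost coordinate most significant. The first order implies the second.

We use the model of~\cite{AANKS26}. Fix an infinite domain $\mathbb D$ containing $0$. A \emph{parameterized program} has finitely many shared and local registers and a list of labelled instructions. An instruction is one of the following:
\begin{itemize}
\item an assignment of a register or a constant to a register;
\item an assignment $x:=*$ of an arbitrary value to a local register $x$;
\item a jump, which is unconditional, non-deterministic, or guarded by an equality or disequality between a register and a register or constant.
\end{itemize}
In an \emph{$n$-run}, $n$ threads start at the first label and execute instructions in an interleaved manner. Each thread has its own local registers, and all registers initially hold $0$, which counts as a constant. A run is \emph{fresh} if the values produced by the instructions $x:=*$ are pairwise distinct and are not constants.

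\smallskip\noindent\textbf{Parameterized Fresh Reachability (PFReach):}\par\smallskip\noindent
\fbox{\begin{tabularx}{0.97\linewidth}{@{}l@{\hspace{0.6em}}X@{}}
Input: & A parameterized program and a label $\ell$.\\
Question: & Is there, for some $n$, a fresh $n$-run in which a thread reaches $\ell$?
\end{tabularx}}\par\smallskip

A program is \emph{read/write} if each instruction contains at most one occurrence of a shared register. The statement $\as{e}$ stops the thread forever if $e$ is false. The statement $\lp{S}$ executes $S$ any number of times, possibly zero, and $\kw{either}\{S\}\,\kw{or}\{S'\}$ is a non-deterministic choice.

\smallskip\noindent\textbf{Fast-Growing Complexity:\ }
Following~\cite{Schmitz16}, let $F_0(v)=v+1$ and
\[
F_{\alpha+1}(v)=F_\alpha^{v+1}(v),\qquad F_\omega(v)=F_{v+1}(v)=F_v^{v+1}(v),\qquad F_{\omega\cdot2}(v)=F_{\omega+v+1}(v),
\]
where exponents denote iteration. For $i\in\N$, the function $F_i$ is increasing and $v<F_i(v)\leq F_{i+1}(v)$. The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p$ in the extended Grzegorczyk class $\mathcal F_{<\alpha}$. Hardness refers to $\mathcal F_{<\alpha}$ reductions. We rely on two known results.

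\begin{proposition}[{\cite[Sect.~2.3.2]{Schmitz16}}]\label{prop:minsky}
Given a deterministic Minsky machine $\M$ whose sum of counters is bounded by $F_{\omega\cdot2}(|\M|)$, deciding whether $\M$ halts is $\Fww$-complete.
\end{proposition}

\begin{proposition}[{\cite[Sect.~5]{AANKS26}, using~\cite{LS16}}]\label{prop:upper}
PFReach with one local register and any number of shared registers is in $\Fww$.
\end{proposition}

\section{PFReach with Single Local Register}

\begin{theorem}\label{thm:main}
PFReach with one local register is $\Fww$-complete. It is $\Fww$-hard already for read/write programs with one local register, two shared registers and seven constants.
\end{theorem}

\noindent\textbf{Proof strategy:\ }
It is natural to try to simulate a $\nu$-net, representing a token by a thread that holds a name and writes it once. With one shared register per place, the register that is written reveals the place of the token. With two registers, a token could instead wait for a signal that names its place. However, it can always be delayed and answer a later signal. What we can enforce is that no token answers \emph{too early}.

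We capture this guarantee by \emph{bag machines}. They store vectors and read them back one coordinate after another, and a unit may be counted in a later coordinate than its own. Such an error makes the vector lexicographically smaller. We first implement bag machines with two shared registers. We then prove them $\Fww$-hard, using lexicographically ordered addresses to detect the errors.

\smallskip\noindent\textbf{Bag Machines:\ }
A \emph{bag machine} of dimension $m$ is a finite automaton with a final state and a finite set $C$ of counters. A configuration consists of a control state, a valuation in $\N^C$, a finite multiset over $\N^m$ called the \emph{bag}, and a \emph{desk}. The desk is empty, or has the form $W(\vec u)$ (writing) or $R(\vec u,p,h)$ (reading). Initially the counters are $0$, and the bag and the desk are empty.

A transition is silent or carries one operation. The counter operations are $\inc c$, $\dec c$ (enabled if $c>0$) and $c:=0$. There are no zero tests. The other operations change the desk as follows.
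\[
\begin{array}{l@{\quad}l@{\quad}l}
\op{begin} & \text{empty}\to W(\vec 0)\\
\op{add}_p & W(\vec u)\to W(\vec u+\vec e_p) & \text{for } p\in[1,m]\\
\op{store} & W(\vec u)\to\text{empty} & \vec u\text{ is added to the bag}\\
\op{open} & \text{empty}\to R(\vec u,0,0) & \text{some }\vec u\text{ is deleted from the bag}\\
\op{shift} & R(\vec u,p,h)\to R(\vec u,p+1,h) & \text{if } p<m\\
\op{remove} & R(\vec u,p,h)\to R(\vec u,p,h+1) & \text{if } h<u_1+\dots+u_p\\
\op{close} & R(\vec u,p,h)\to\text{empty}
\end{array}
\]
The machine \emph{accepts} if it can reach its final state. We may assume that the control state records the form of the desk and the number $p$. Then only $\dec c$, $\op{open}$ and $\op{remove}$ can be disabled.

\begin{lemma}\label{lem:sim}
From a bag machine $\B$ one can compute, in time polynomial in its size and dimension, a read/write program and a label that is reachable by a fresh run if and only if $\B$ accepts. The program has one local register, two shared registers and seven constants.
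\end{lemma}

\begin{lemma}\label{lem:hard}
From a Minsky machine $\M$ of size $n$ one can compute, in polynomial time, a bag machine of dimension $n+4$ that accepts if and only if $\M$ has a halting run whose sum of counters is bounded by $F_{\omega\cdot2}(n)$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:sim} and~\ref{sec:hard}. With Propositions~\ref{prop:minsky} and~\ref{prop:upper} they give Theorem~\ref{thm:main}. Since unused registers can be added, we also obtain the following.

\begin{corollary}
For every fixed $g\geq2$, PFReach with one local register and $g$ shared registers is $\Fww$-complete.
\end{corollary}

The range of $g$ is optimal. For $g=1$ the problem is in {\sc Pspace}~\cite[Sect.~4]{AANKS26}, and no problem in {\sc Pspace} is $\Fww$-hard~\cite[Sect.~5]{Schmitz16}.

\section{Simulation of Bag Machines}\label{sec:sim}

Fix a bag machine $\B$. Our program has shared registers $r,s$, a local register $x$, and the constants
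\[
K=\{0,\op{busy},\op{ping},\op{pong},\op{done},\op{got},\op{tick}\}.
\]
Every thread first executes $x:=*$ and then chooses to be a \emph{candidate} or a \emph{helper}. Candidates run $\op{Elect}$ (Figure~\ref{fig:prog}), and a candidate that finishes it becomes a \emph{leader}. The leader follows the control of $\B$.

Each counter and each vector is represented by one helper, together with \emph{tokens} that hold the value of this helper. A token writes its value to $r$ at most once. Tokens of a counter have \emph{delay} $0$, and tokens of coordinate $p$ of a vector have delay $p$.

A helper has a \emph{role}, initially $\op{free}$. It repeatedly chooses an \emph{action} $a$ that starts from its role, runs $\op{Serve}(a)$, and continues as Table~\ref{tab:act} prescribes. After $\op{hire}_p$ it ceases to be a helper and becomes a token. We give the actions distinct numbers $\#a\geq1$.

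The leader first runs $\op{Call}(\op{new}_c)$ for every $c\in C$. It then follows a path of $\B$, translating operations as in Table~\ref{tab:act}. The target label is the leader's label for the final state of $\B$. The program is read/write and has polynomial size.

\begin{figure}[t]
\centering
\fbox{$\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l}
\op{Elect}: & r:=x;\ \as{s=0};\ s:=\op{busy};\ \as{r=x}\\[3pt]
\op{Call}(a): & x:=r;\ \as{x\notin K};\ s:=x;\\
 & \{\as{s=\op{ping}};\ s:=\op{pong}\}^{\#a};\ \as{s=\op{done}}\\[3pt]
\op{Serve}(a): & r:=x;\ \as{s=x};\ \text{body of }a;\\
 & \{s:=\op{ping};\ \as{s=\op{pong}}\}^{\#a};\ s:=\op{done}\\[3pt]
\op{Pulse}: & s:=\op{tick};\ s:=\op{busy}\\[3pt]
\op{Token}(p): & x:=s;\ \as{x\notin K};\ s:=\op{got};\ \as{s=\op{done}};\\
 & \op{Wait}(p);\ r:=x;\ \text{halt}\\[3pt]
\op{Wait}(p): & \as{s=\op{tick}};\ \as{s=x};\\
 & \{\as{s=\op{tick}};\ \as{s=\op{busy}}\}^{p}
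\end{array}$}
\caption{The code fragments. Here $\{S\}^i$ stands for $i$ copies of $S$, and $\as{x\notin K}$ for seven tests. The code of $\op{Wait}(p)$ is for $p\geq1$; $\op{Wait}(0)$ is empty.}
\label{fig:prog}
\end{figure}

\begin{table}[t]
\centering
\caption{The actions of helpers (top) and the leader's code for each operation (bottom). Here $c$ ranges over $C$.}
\label{tab:act}
$\renewcommand{\arraystretch}{1.1}
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
\text{Action} & \text{From} & \text{Body} & \text{To}\\ \hline
\op{new}_c & \op{free} & & c\\
\op{reset}_c & c & x:=* & c\\
\op{hire}_p,\ p\in[0,m] & \op{free} & & \op{Token}(p)\\
\op{give}_\rho,\ \rho\in C\cup\{\op{write}\} & \rho & \as{s=\op{got}} & \rho\\
\op{use}_\rho,\ \rho\in C\cup\{\op{read}\} & \rho & r:=0;\ \as{r=x} & \rho\\
\op{begin} & \op{free} & & \op{write}\\
\op{store} & \op{write} & & \op{bag}\\
\op{open} & \op{bag} & & \op{read}\\
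\op{close} & \op{read} & & \text{halt}\\ \hline
\end{array}$

\medskip
$\renewcommand{\arraystretch}{1.1}
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\hline
\inc c & \op{Call}(\op{hire}_0);\ \op{Call}(\op{give}_c) & \op{store} & \op{Call}(\op{store})\\
\dec c & \op{Call}(\op{use}_c) & \op{open} & \op{Pulse};\ \op{Call}(\op{open})\\
c:=0 & \op{Call}(\op{reset}_c) & \op{shift} & \op{Pulse}\\
\op{begin} & \op{Call}(\op{begin}) & \op{remove} & \op{Call}(\op{use}_{\op{read}})\\
\op{add}_p & \op{Call}(\op{hire}_p);\ \op{Call}(\op{give}_{\op{write}}) & \op{close} & \op{Call}(\op{close})\\ \hline
\end{array}$
\end{table}

\smallskip\noindent\textbf{Calls:\ }
The write $s:=x$ in a call is its \emph{echo}. Echoes are the only writes of non-constants to $s$, and $0$ is never written to $s$. A helper \emph{wakes up} when it passes $\as{s=x}$ in $\op{Serve}$, and it is \emph{awake} until it writes $\op{done}$. A call \emph{completes} when the leader passes its last test.

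\begin{lemma}\label{lem:call}
Consider a fresh run with at most one leader. Helpers wake up only during calls. In each call at most one helper wakes up, it does so once, and it holds the value echoed. If $\op{Call}(a)$ completes, then a helper has woken up in it and has finished $\op{Serve}(a)$.
\end{lemma}
\begin{proof}
A helper always holds a value that it generated itself, so none wakes up before the first echo. Assume inductively that no helper is awake at the echo of some call, and let $d$ be the value echoed. By freshness, at most one helper holds $d$. Only this helper can wake up before the next echo. It can do so only once, since it overwrites $s$ before it finishes $\op{Serve}$.

Suppose that the call is $\op{Call}(a)$ and completes. The leader has seen $\op{done}$ after the echo, so the helper woke up and finished $\op{Serve}(a')$ for some $a'$. In particular, no helper is awake from then until the next echo. During the call, only the helper writes $\op{ping}$ and only the leader writes $\op{pong}$. Each of the two overwrites $s$ before its first test for such a value and after every successful one. Hence the successful tests read pairwise distinct writes made during the call. This gives $\#a\leq\#a'$ and $\#a'\leq\#a$, so $a=a'$.\qed
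\end{proof}

\noindent\textbf{Leader Election:\ }
The usual argument for the splitter needs that no thread repeats the identifier of a candidate. The test $\as{s=\op{done}}$ in the code of tokens ensures this.

\begin{lemma}\label{lem:leader}
Every fresh run has at most one leader.
\end{lemma}
\begin{proof}
Suppose otherwise, and stop the run just before a second candidate passes the last test of $\op{Elect}$. Lemma~\ref{lem:call} applies to this prefix. A token that writes to $r$ has read its value $d$ from an echo and has later seen $\op{done}$. Either the call of this echo completed, or it is the last call and $\op{done}$ was written by a helper woken up in it. In both cases $d$ was generated by a helper. Candidates and helpers write only $0$ and their own values to $r$, and the leader does not write to $r$ after $\op{Elect}$. So the value of a candidate is written to $r$ at most once, by that candidate.

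Let $A$ and $B$ be the two successful candidates, where $A$ writes to $r$ first. The last test of $A$ succeeds, so it precedes the write of $B$ to $r$. Then $A$ writes $\op{busy}$ before $B$ tests $s=0$. That test fails, a contradiction.\qed
\end{proof}

\noindent\textbf{Tokens:\ }
Write $\op{Call}(\op{hire}_p);\op{Call}(\op{give}_\rho)$ as $\op{Make}(p,\rho)$. The leader calls $\op{hire}$ and $\op{give}$ only in such pairs.

\begin{lemma}\label{lem:token}
In a fresh run, each completed $\op{Make}(p,\rho)$ creates exactly one token. This token has delay $p$, and it has written $\op{got}$ when the pair completes. Its value is that of the helper that served $\op{give}_\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:call}, the first call creates one token, of delay $p$. Inductively, all older tokens have already written $\op{got}$. The helper serving $\op{give}_\rho$ sees $\op{got}$ after the second echo, so the new token wrote it. Before that, and after its own write of $\op{done}$, the token read a non-constant from $s$. The only echo in this interval is the second one, which carries the value of the helper.\qed
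\end{proof}

\begin{proof}[of Lemma~\ref{lem:sim}]
Suppose that the leader reaches the target in a fresh run, and stop the run there. All calls have completed. We show that the path followed by the leader is a run of $\B$. By Lemma~\ref{lem:call}, roles change only as the calls prescribe. So, after the initial calls, exactly one helper has role $c$ for each $c\in C$. The helper that serves a $\op{begin}$ accompanies the new vector through the roles $\op{write}$, $\op{bag}$ and $\op{read}$, and keeps its value. In particular $\op{open}$ is enabled whenever it occurs, and we let it pick the vector of the helper that serves it.

It remains to check $\dec c$ and $\op{remove}$. When a helper with value $d$ serves $\op{use}_\rho$, it clears $r$ and then sees $d$ there. Only a token can have written $d$ in between, and a token writes to $r$ once. Hence different calls of $\op{use}_\rho$ served with value $d$ consume different tokens of value $d$.

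Let $d$ be the current value of the helper with role $c$. By freshness and Lemma~\ref{lem:token}, the tokens of value $d$ are those made by the operations $\inc c$ since the last reset of $c$, or since the start. So every $\dec c$ is enabled.

Now let $d$ be the value of the helper of a stored vector $\vec u$. There are $u_p$ tokens of value $d$ and delay $p$ for each $p\in[1,m]$, and no others of value $d$. Consider such a token. The register $s$ holds $\op{tick}$ only during a pulse, and no pulse occurs while a vector is being written. So the token passes the first test of $\op{Wait}(p)$ only after $\vec u$ is stored. Its second test then reads a later echo of $d$. By Lemma~\ref{lem:call}, this echo belongs to the call that opens $\vec u$ or to a later call. The remaining tests need $p$ different pulses after that echo. While $\vec u$ is on the desk, such pulses are shifts. Hence, if a $\op{remove}$ completes with desk $R(\vec u,p,h)$, then $h+1$ different tokens of value $d$ and delay at most $p$ have been consumed. So $h<u_1+\dots+u_p$, and the operation is enabled.

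Conversely, take an accepting run of $\B$. We use one candidate, which runs $\op{Elect}$ alone, and one helper for each call of an action that starts from $\op{free}$. Threads move only when they are needed. In each call, the intended helper writes to $r$ just before the leader reads it, and the two then alternate. In $\op{Call}(\op{give}_\rho)$, the new token reads the echo just after the helper wakes up, and writes $\op{got}$. It passes its test for $\op{done}$ as soon as that value is written. When a vector is opened, its tokens observe the pulse and the echo of that operation. Each token of delay $p$ then observes the first $p$ shifts. So whenever a helper has cleared $r$ in $\op{use}_\rho$, the guard of $\dec c$ or $\op{remove}$ guarantees an unused token with its value that has finished $\op{Wait}$. We let this token write. The leader thus reaches the target.\qed
\end{proof}

\section{Hardness of Bag Machines}\label{sec:hard}

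We now prove Lemma~\ref{lem:hard}. Fix $\M$, and let $n=|\M|$, $k=n+1$ and $X=F_{\omega\cdot2}(n)$. The number $X$ is the result of the following \emph{descent} on pairs $(\vec c,v)$, where $\vec c=(c_k,\dots,c_0)$. Let $\sigma^0=(\vec e_k,n)$. Given $\sigma^t=(\vec c^{\,t},v^t)$ with $\vec c^{\,t}\neq\vec 0$, let $i_t$ be the least index with $c^t_{i_t}>0$, and put
\[
\sigma^{t+1}=\begin{cases}
(\vec c^{\,t}-\vec e_0,\ F_\omega(v^t)) & \text{if } i_t=0,\\
(\vec c^{\,t}-\vec e_{i_t}+(v^t+1)\,\vec e_{i_t-1},\ v^t) & \text{if } i_t>0.
\end{cases}
\]
Each step decreases $\vec c$ lexicographically and preserves $F_{\omega+k}^{c_k}\circ\dots\circ F_{\omega}^{c_0}(v)$. So the descent ends in $\sigma^T=(\vec 0,X)$ for some $T$.

\smallskip\noindent\textbf{Overview of the proof:\ }
The machine follows the descent and leaves a record of each pair in the bag. It then simulates $\M$ with budget $v$. Finally, it retraces the descent and consumes the records. Errors can only make the records smaller, while the way back can only be completed with records that are large enough. This forces every record to be exact. The record of $\sigma^t$ consists of $v^t+1$ vectors, which also serve as the counters needed to evaluate and to invert $F_\omega$ at $v^t$.

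We program with the macros of the next lemma, which is proved in Appendix~\ref{app:macros}. They start and end with an empty desk. They use two scratch counters, which we ignore.

\begin{lemma}\label{lem:macros}
For distinct counters $a,a'$ and a tuple $\vec a$ of $m$ distinct counters, there are macros $a:=*$, $a:=a'$, $a:=\min(a,a')$, $\op{put}(\vec a)$ and $\op{take}(\vec a)$ such that in every execution:
\begin{enumerate}
\item No counter is larger on exit than on entry, except for $a$ in $a:=*$ and $a:=a'$. After $a:=a'$ or $a:=\min(a,a')$, the value of $a$ is at most the entry value of $a'$.
\item $\op{put}(\vec a)$ adds one vector to the bag, and this vector is $\leq$ the entry value of $\vec a$.
\item $\op{take}(\vec a)$ deletes one vector, and this vector is $\gelex$ the exit value of $\vec a$.
\end{enumerate}
The bag does not change otherwise. Each macro also has \emph{exact} executions. In these, assignments have their usual meaning, $\op{put}$ adds the value of $\vec a$, $\op{take}$ deletes the value of $\vec a$ provided it is in the bag, and nothing else changes.
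\end{lemma}

\noindent\textbf{The Construction:\ }
The machine is given in Figure~\ref{fig:machine}. It has dimension $m=k+3$. Its counters are $c_k,\dots,c_0,v,j,y,b$ and those of $\M$. We call the value of $(\vec c,v)$ its \emph{position}.

The fragment $\op{Sim}$ is a copy of $\M$ in which $\inc z$ becomes $\dec v;\inc z$, and $\dec z$ becomes $\dec z;\inc v$. A successful zero test of $z$ becomes $z:=0$, and branches are chosen non-deterministically. From the halting state of $\M$, it runs $\lp{\dec z;\inc v}$ for each counter $z$ of $\M$ and exits.

\begin{figure}[t]
\centering
\fbox{$\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l}
\op{Main}: & \inc{c_k};\ \{\inc v\}^n;\ \lp{\op{Alloc};\ \op{Next}};\ \vec c:=\vec 0;\ \op{Sim};\\
 & \lp{\op{Prev};\ \op{Free}};\ \dec{c_k};\ \{\dec v\}^n;\ \text{accept}\\[3pt]
\op{Alloc}: & j:=v;\ y:=0;\ \op{put};\ \lp{\dec j;\ \op{put}}\\
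\op{Free}: & j:=0;\ \lp{y:=0;\ \op{take};\ \inc j};\ \dec j;\ v:=\min(v,j)\\[3pt]
\op{Next}_0: & \op{Grow};\ \dec{c_0}\\
\op{Next}_i: & \dec{c_i};\ c_{i-1}:=v;\ \inc{c_{i-1}}\\
\op{Prev}_0: & \inc{c_0};\ \op{Shrink}\\
\op{Prev}_i: & \dec{c_{i-1}};\ v:=\min(v,c_{i-1});\ c_{i-1}:=0;\dots;c_0:=0;\ \inc{c_i}\\[3pt]
\op{Edit}(S): & y:=*;\ \op{take};\ S;\ \op{put}\\
\op{Clear}: & j:=0;\ \lp{\op{Edit}(y:=0);\ \inc j}\\
\op{Fill}: & \op{Edit}(y:=v;\ \inc y)\\
\op{Drain}: & \op{Edit}(\dec y;\ v:=\min(v,y);\ y:=0)\\[3pt]
\op{Grow}: & j:=v;\ \op{Fill};\\
 & \kw{loop}\{\kw{either}\{j:=0;\ \op{Edit}(\dec y);\ \inc v\}\\
 & \phantom{\kw{loop}\{}\kw{or}\{\op{Clear};\ \op{Edit}(\dec y);\ \dec j;\ \op{Fill}\}\}\\[3pt]
\op{Shrink}: & \op{Clear};\ b:=j;\\
 & \kw{loop}\{\kw{either}\{\dec v;\ j:=0;\ \op{Edit}(\inc y)\}\\
 & \phantom{\kw{loop}\{}\kw{or}\{\op{Clear};\ \op{Drain};\ \inc j;\ \op{Edit}(\inc y)\}\};\\
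 & j:=b;\ \dec j;\ \op{Drain};\ v:=\min(v,j)
\end{array}$}
\caption{The bag machine. The argument of $\op{put}$ and $\op{take}$ is always $(\vec c,j,y)$. The index $i$ ranges over $[1,k]$. The fragment $\op{Next}$ chooses one of $\op{Next}_0,\dots,\op{Next}_k$, and $\op{Prev}$ chooses one of $\op{Prev}_0,\dots,\op{Prev}_k$.}
\label{fig:machine}
\end{figure}

A vector in the bag is a \emph{cell}. Its first $k+1$ coordinates are its \emph{stamp}, the next is its \emph{index}, and the last is its \emph{content}. Stamp and index together form its \emph{address}. We regard the vector taken and the vector put by one $\op{Edit}$ as the same cell. So cells are created only in $\op{Alloc}$ and destroyed only in $\op{Free}$.

\begin{lemma}\label{lem:cells}
The following hold in every execution.
\begin{enumerate}
\item An edit does not increase the address of its cell lexicographically. If it preserves the address, then just after the $\op{take}$ the value of $(\vec c,j)$ is this address, and $y$ is at most the old content.
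\item If $\op{Alloc}$ is entered at position $(\vec c',v')$, then its $h$-th cell ($h=0,1,\dots$) has content $0$ and an address $\leq(\vec c',v'-h)$.
\item If $\op{Free}$ is left at position $(\vec c',v')$, then it destroys $v'+1$ different cells with addresses $\gelex(\vec c',0),\dots,\gelex(\vec c',v')$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\alpha$ be the value of $(\vec c,j)$ just after the $\op{take}$. The old cell is $\gelex(\alpha,y)$. No body $S$ increases $\vec c$ or $j$, so the new address is $\leq\alpha$. Both claims follow.

(2) The counter $j$ starts at most at $v'$ and decreases between any two puts.

(3) The loop raises $j$ from $0$ to at least $v'+1$. So for each $h\in[0,v']$ there is an iteration in which $\inc j$ moves $j$ from $h$ to $h+1$. Just after its $\op{take}$, we have $j=h$ and $\vec c\geq\vec c'$.\qed
\end{proof}

\subsection{Computing $F_\omega$ and its inverse}

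The fragments $\op{Grow}$ and $\op{Shrink}$ adapt the weak computations of~\cite{Schnoebelen10} to counters stored in the bag. Fix a stamp $\vec c'$ and $B\in\N$. Suppose that the bag has exactly one cell with each of the addresses $(\vec c',0),\dots,(\vec c',B)$. We call these cells the \emph{array}, and their contents $A[0],\dots,A[B]$. An execution is \emph{faithful} if each of its edits acts on a cell of the array and preserves its address.

\begin{lemma}\label{lem:array}
\begin{enumerate}
\item If a faithful execution of $\op{Grow}$ starts with $A=\vec 0$ and $v\leq B$, then it ends with $v\leq F_\omega(B)$.
\item If a faithful execution of $\op{Shrink}$ ends with $v\geq B$, then it starts with $v\geq F_\omega(B)$.
\item If $\vec c=\vec c'$ and $A=\vec 0$, then $\op{Grow}$ can change $v$ from $B$ to $F_\omega(B)$, and $\op{Shrink}$ can change $v$ from $F_\omega(B)$ to $B$, leaving $\vec c$ and the bag as they were.
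\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi=F_B^{A[B]}\circ\dots\circ F_0^{A[0]}(v)$. This number is at least $v$, and it is monotone in $v$ and in each $A[i]$. By Lemma~\ref{lem:cells}(1), the index of a faithfully edited cell lies between the values of $j$ on exit from and on entry to the edit. Hence the loop of $\op{Clear}$ maintains that $A[i]=0$ for all $i<j$. It does not increase $\Phi$.

(1) After the first $\op{Fill}$, at most one content is non-zero, and it is at most $B+1$. So $\Phi\leq F_B^{B+1}(B)=F_\omega(B)$. We show that the loop does not increase $\Phi$. The first branch lowers $A[0]$ by at least one and raises $v$ by at most one. The second branch, after $\op{Clear}$, lowers some $A[i]$ such that $A[0]=\dots=A[i-1]=0$. It then sets some $A[i']$ with $i'<i$ to at most $v+1$. The innermost term $F_i(v)$ of $\Phi$ is thus replaced by at most $F_{i'}^{v+1}(v)=F_{i'+1}(v)\leq F_i(v)$.

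(2) Since $v\geq B$ on exit, the last $\op{Drain}$ acts on cell $B$, and $b\geq B+1$. So the first $\op{Clear}$ ends with $j\geq B+1$ and $A=\vec 0$. At that point $\Phi$ is at most the entry value of $v$. Just before the last $\op{Drain}$, we have $A[B]\geq B+1$ and $v\geq B$, so $\Phi\geq F_\omega(B)$.

It remains to show that the loop does not increase $\Phi$. The first branch lowers $v$ by at least one and raises $A[0]$ by at most one. The second branch, after $\op{Clear}$, drains a cell $i$ such that $A[0]=\dots=A[i-1]=0$. This sets $A[i]$ to $0$ and leaves $v$ at some $v'\leq v$ with $v'+1$ at most the old $A[i]$. The branch then raises some $A[i']$ with $i'\leq i+1$ by at most one. The innermost term $F_i^{A[i]}(v)$ of $\Phi$ is thus replaced by at most
\[
F_{i'}(v')\leq F_{i+1}(v')=F_i^{v'+1}(v')\leq F_i^{A[i]}(v).
\]

(3) We execute all macros exactly. In $\op{Grow}$, we first set $A[B]=B+1$. While $A\neq\vec 0$, let $i$ be least with $A[i]>0$. We take the first branch if $i=0$. Otherwise we take the second, and stop $\op{Clear}$ at $j=i$. Each step preserves $\Phi$ and decreases $(A[B],\dots,A[0])$ lexicographically. So we end with $A=\vec 0$ and $v=F_\omega(B)$.

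In $\op{Shrink}$, we first clear the whole array, so that $b=B+1$. We then undo the steps above in reverse order. The first branch undoes a step with $i=0$. The second, with $\op{Clear}$ stopping at $j=i-1$, undoes a step with $i>0$. The last $\op{Drain}$ empties $A[B]$ and leaves $v=B$.\qed
\end{proof}

\subsection{Checking the descent}

Fix an accepting run. We call the iterations of the two loops of $\op{Main}$ \emph{forward} and \emph{backward rounds}. Forward rounds are numbered $0,1,\dots$ from the first, and backward rounds are numbered $0,1,\dots$ \emph{from the last}. Let $\varphi^t$ be the position after $t$ forward rounds. Let $\psi^t$ be the position in the second loop when exactly $t$ backward rounds remain. Thus forward round $t$ leads from $\varphi^t$ to $\varphi^{t+1}$, and backward round $t$ leads from $\psi^{t+1}$ to $\psi^t$.

\begin{lemma}\label{lem:squeeze}
For every $t\in[0,T]$, there are at least $t$ rounds of each kind, and:
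\begin{enumerate}
\item For each $t'<t$, forward round $t'$ creates one cell with each of the addresses $(\vec c^{\,t'},0),\dots,(\vec c^{\,t'},v^{t'})$ and no other cell. These cells never change their addresses, and they are destroyed in backward round $t'$.
\item $\varphi^t\lelex\sigma^t\lelex\psi^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t=0$, this follows from the first and last instructions of $\op{Main}$. Assume the statement for some $t<T$.

\smallskip\noindent\emph{The cells of round $t$.}
The second loop is entered with $\vec c=\vec 0$, whereas $\psi^t\gelex\sigma^t$ and $\vec c^{\,t}\neq\vec 0$. So backward round $t$ exists. By Lemma~\ref{lem:cells}(3), it destroys a cell with address $\gelex\psi^t$. By the induction hypothesis, no cell destroyed in this round was created before forward round $t$. So forward round $t$ exists too.

Every forward round decreases $\vec c$ lexicographically. Hence, by Lemma~\ref{lem:cells}, cells created in round $t$ or later always have addresses $\lelex\varphi^t$. We obtain $\psi^t\lelex\varphi^t$, and therefore
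\[
\varphi^t=\sigma^t=\psi^t.
\]
Cells created after round $t$ have stamps $\ltlex\vec c^{\,t}$. So the $v^t+1$ cells given by Lemma~\ref{lem:cells}(3) were created in round $t$ and have stamp $\vec c^{\,t}$ throughout their lives. By Lemma~\ref{lem:cells}(2), this round creates no further cells. Their indices are at most $v^t,\dots,0$ at creation, and at least $0,\dots,v^t$ (in some order) at destruction. No index increases, so comparing the sums shows that all these bounds are equalities and that no index changes. This proves (1) for $t+1$.

\smallskip\noindent\emph{The forward step.}
Suppose that forward round $t$ uses $\op{Next}_i$. It starts at $\sigma^t$ and decrements $c_i$, so $i\geq i_t$.
\begin{itemize}
\item If $i>i_t$, then $c_i$ decreases and no higher coordinate increases. Since $\vec c^{\,t+1}$ agrees with $\vec c^{\,t}$ above $i_t$, we get $\varphi^{t+1}\ltlex\sigma^{t+1}$.
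\item If $i=i_t>0$, then $\varphi^{t+1}\leq\sigma^{t+1}$ by inspection.
\item If $i=i_t=0$, then during $\op{Grow}$ the bag contains only cells of rounds $0,\dots,t$. They keep their addresses, so by Lemma~\ref{lem:cells}(1) the stamp of an edited cell is the current value of $\vec c$. This value is $\leq\vec c^{\,t}$, so the stamp is $\vec c^{\,t}$. Hence $\op{Grow}$ is faithful for the array of round $t$, whose contents are initially $0$. Lemma~\ref{lem:array}(1) with $B=v^t$ gives $\varphi^{t+1}\leq\sigma^{t+1}$.
\end{itemize}

\noindent\emph{The backward step.}
Suppose that backward round $t$ uses $\op{Prev}_i$, and write $\psi^{t+1}=(\vec c',v')$. The round ends at $\sigma^t$, so $\vec c'+\vec e_i\geq\vec c^{\,t}$. It sets all coordinates below $i$ to $0$, so $i\leq i_t$.
\begin{itemize}
\item If $i<i_t$, then $c^t_i=0$, and so $\vec c'\geq\vec c^{\,t}\gtlex\vec c^{\,t+1}$.
\item If $i=i_t>0$, then $c'_{i-1}\geq v^t+1$ and $v'\geq v^t$. So $\psi^{t+1}\geq\sigma^{t+1}$.
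\item If $i=i_t=0$, then $\vec c'\geq\vec c^{\,t+1}$, and we are done unless these are equal. In that case $\vec c=\vec c^{\,t}$ throughout $\op{Shrink}$. An edited cell has a stamp $\gelex\vec c^{\,t}$, so it was created in one of the rounds $0,\dots,t$. It keeps its address, so its stamp is $\vec c^{\,t}$ by Lemma~\ref{lem:cells}(1). Hence $\op{Shrink}$ is faithful for the array of round $t$. It ends with $v\geq v^t$, and Lemma~\ref{lem:array}(2) gives $v'\geq F_\omega(v^t)=v^{t+1}$.
\end{itemize}
In every case $\psi^{t+1}\gelex\sigma^{t+1}$. This proves (2) for $t+1$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:hard}]
The machine can clearly be built in polynomial time. Suppose that it accepts, and apply Lemma~\ref{lem:squeeze} with $t=T$. Since $\varphi^T\lelex(\vec 0,X)$, after $T$ forward rounds we have $\vec c=\vec 0$ and $v\leq X$. No further forward round can be completed. So every cell is destroyed in one of the last $T$ backward rounds. Each backward round destroys a cell, so there are exactly $T$ of them. Hence $\psi^T$ is the position after $\op{Sim}$. There $\vec c=\vec 0$, and $\psi^T\gelex(\vec 0,X)$ gives $v\geq X$.

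Thus $\op{Sim}$ starts with $v\leq X$ and ends with $v\geq X$. The sum of $v$ and the counters of $\M$ does not increase in any simulated step. It strictly decreases if a non-zero counter is reset. So all simulated zero tests are correct, and $\M$ halts with its sum of counters bounded by $X$.

Conversely, suppose that $\M$ has such a run. We execute all macros exactly. Forward round $t$ creates the cells $(\vec c^{\,t},h,0)$ for $h\in[0,v^t]$, and moves from $\sigma^t$ to $\sigma^{t+1}$ by $\op{Next}_{i_t}$. After $T$ rounds, $\op{Sim}$ follows the run of $\M$ and restores $v=X$. Backward round $t$ moves from $\sigma^{t+1}$ to $\sigma^t$ by $\op{Prev}_{i_t}$, and frees the cells of forward round $t$. When $i_t=0$, both moves are provided by Lemma~\ref{lem:array}(3). The machine returns to $\sigma^0$ and accepts.\qed
\end{proof}

\appendix
\section{Implementation of the Macros}\label{app:macros}

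\begin{proof}[of Lemma~\ref{lem:macros}]
Let $w,w'$ be the scratch counters. The loops over $p$ below are unrolled.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l}
a:=* & a:=0;\ \lp{\inc a}\\
a:=\min(a,a') & w:=0;\ \lp{\dec a;\ \dec{a'};\ \inc w};\\
 & a:=0;\ \lp{\dec w;\ \inc a;\ \inc{a'}}\\
a:=a' & a:=*;\ a:=\min(a,a')\\
\op{put}(\vec a) & \op{begin};\ \text{for } p=1,\dots,m:\ \{w':=a_p;\ \lp{\dec{w'};\ \op{add}_p}\};\ \op{store}\\
\op{take}(\vec a) & \op{open};\ \text{for } p=1,\dots,m:\\
 & \quad\{\op{shift};\ w':=0;\ \lp{\op{remove};\ \inc{w'}};\ a_p:=\min(a_p,w')\};\\
 & \op{close}
\end{array}
\]
In $a:=\min(a,a')$, suppose that the two loops run $f$ and $f'$ times. Then $f'\leq f\leq\min(a,a')$. On exit, $a$ equals $f'$, and $a'$ has decreased by $f-f'$. The execution with $f'=f=\min(a,a')$ is exact. The claims for $a:=*$, $a:=a'$ and $\op{put}$ follow at once.

In $\op{take}$, let $\vec u$ be the vector opened, and let $h_p$ be the number of removals after the $p$-th shift and before the next shift or $\op{close}$. The guard of $\op{remove}$ gives $h_1+\dots+h_p\leq u_1+\dots+u_p$ for all $p$. At the first coordinate where $\vec h$ and $\vec u$ differ, we therefore have $h_p<u_p$. So $\vec h\lelex\vec u$, and the exit value of $\vec a$ is $\leq\vec h$. If the value of $\vec a$ is in the bag, we obtain an exact execution by opening it and choosing $\vec h=\vec u$.\qed
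\end{proof}

\end{document}
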